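\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defin}[theo]{Definition}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{A Short Construction of the Fundamental Solution of a Linearized Coagulation Equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Smoluchowski equation
\begin{equation}\label{smol}
\frac{\partial f}{\partial t}=\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,dy-f(x)\int_0^\infty K(x,y)f(y)\,dy
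\end{equation}
governs the density $f(t,x)$ of clusters of mass $x$ that merge in pairs at rate $K$. For the kernel $K(x,y)=(xy)^{\lambda/2}$, $1<\lambda<2$, mass starts escaping to infinity in finite time. This is the gelation phenomenon (cf.\ \cite{EMP}). The model for such a loss is the stationary solution $x^{-(3+\lambda)/2}$, which carries a constant flux of mass.

Escobedo and Vel\'azquez \cite{EV} linearized (\ref{smol}) at this power law and described the fundamental solution of the linear equation in every region of the $(t,x)$ quadrant. Their theorem underlies the construction of classical solutions of (\ref{smol}) that lose mass (cf.\ \cite{EV2,EV3}). The purpose of this paper is to give a short proof of it.

The argument of \cite{EV} follows the method of Balk and Zakharov \cite{BZ}, which has been applied to other kinetic equations in \cite{EMV,E}. In our notation, with $\gamma=(\lambda-1)/2$, it expresses the Mellin transform of the solution as
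\begin{equation}\label{intro}
\frac1{2\pi i}\int_{\Re z=c}\frac{V(s)}{V(s-\gamma z)}\,\Gamma(z)\,t^{-z}\,dz,
\end{equation}
where $V$ solves a difference equation and is obtained by the Wiener--Hopf method. Most of the work in \cite{EV} goes into estimating (\ref{intro}) for large $|s|$. This is done by a saddle point analysis, with contours that depend on $s$ and $t$ and with separate arguments in several regimes.

Our observation is that vertical lines are enough. On such a line the quotient in (\ref{intro}) is $\OO(|s|^{-c/2}e^{|\Im z|})$, and the Gamma function absorbs the exponential. Taking absolute values therefore bounds the integral by $C(t|s|^{1/2})^{-c}$, for all $t>0$ at once. Since $c$ can be changed at the cost of explicit residues, this one estimate gives the regularity of the solution and its behaviour for both small and large times. The required information on $V$ comes from a telescoping sum. We do not recover the intermediate bound of order $e^{-at|s|^{1/2}}$ of \cite{EV}; the theorem neither contains it nor needs it.

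Formula (\ref{intro}), the computation of the asymptotic terms as residues, the use of (\ref{classical}) to identify the profile near $x=1$, and the integration by parts in Lemma \ref{tail} are taken from \cite{EV}. The product by which we define $V$ is modelled on Gauss's formula for $\Gamma$. Such products are studied by Webster \cite{W} and, with Stirling type estimates in the complex plane, by Patie and Savov \cite{PS}. Uniqueness is proved by a version of Holmgren's duality argument. No result of these papers is used. Besides Fourier inversion and Stirling's formula, we only quote the classical integrals
\begin{equation}\label{classical}
\frac1{2\pi i}\int_{\Re z=c}\Gamma(z)\zeta^{-z}dz=e^{-\zeta},\qquad
\int_0^\infty e^{-q\chi}\chi^{-3/2}e^{-\pi/\chi}d\chi=e^{-2\sqrt{\pi q}},
\end{equation}
valid for $c>0$, $\Re\zeta>0$ and $\Re q\ge0$.

Section \ref{sec2} contains the statement of the theorem and the passage to Mellin variables. The function $V$ is constructed in Section \ref{sec3}. In Section \ref{sec4} we prove the basic estimate, existence and uniqueness. The asymptotic formulas are derived in Section \ref{sec5}.

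\section{The Linearized Equation}\label{sec2}

Throughout the paper,
\[
\gamma=\frac{\lambda-1}2\in\Big(0,\frac12\Big),\qquad p_-=\frac32,\qquad p_+=\frac{3+\lambda}2=2+\gamma,
\]
and $\mathcal S$ is the strip $p_-<\Re s<p_+$. We write $\br s=1+|\Im s|$, and $\int_{(a)}$ for the integral upwards along the vertical line with real part $a$. A vertical strip always has finite width.

The linearization of (\ref{smol}) at $x^{-p_+}$ is
\begin{equation}\label{eq}
\frac{\partial g}{\partial t}=Lg,
\end{equation}
\begin{align}
Lg(x)={}&\int_0^{x/2}\big((x-y)^{-3/2}-x^{-3/2}\big)y^{\lambda/2}g(y)\,dy\nonumber\\
&+\int_0^{x/2}\big((x-y)^{\lambda/2}g(x-y)-x^{\lambda/2}g(x)\big)y^{-3/2}dy\label{L}\\
&-x^{-3/2}\int_{x/2}^\infty y^{\lambda/2}g(y)\,dy-2\sqrt2\,x^\gamma g(x).\nonumber
\end{align}
As we check in Proposition \ref{mellin}, the adjoint operator is
\[
L^*\phi(x)=x^{\lambda/2}\int_0^\infty\big(\phi(x+y)-\phi(x)-\phi(y)\big)y^{-3/2}dy.
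\]

\begin{defin}\label{def}
A solution of (\ref{eq}) with initial data $\delta(x-x_0)$ is a measurable function $g$ on $(0,\infty)^2$ such that:
\begin{itemize}
\item[(a)] $|g(t,x)|\le C\min(x^{-p_-},x^{-p_+})$, with $C$ locally uniform in $t\in(0,\infty)$;
\item[(b)] $\int\big(g(t_2)-g(t_1)\big)\phi\,dx=\int_{t_1}^{t_2}\!\int g\,L^*\phi\,dx\,dt$ for $0<t_1<t_2$ and $\phi\in C_c^\infty(0,\infty)$;
\item[(c)] for some $\beta\in(p_-,p_+)$, $e^{\beta X}g(t,e^X)\to x_0^{\beta-1}\delta(X-\log x_0)$ as $t\to0$, in the sense of tempered distributions on $\RR$.
\end{itemize}
\end{defin}

The bound in (a) is that of the class $\mathcal V(3/2,(3-\lambda)/2)$ of \cite{EV}. The statement in \cite{EV} leaves the topology in time implicit, and its proof imposes the initial condition on the Fourier transform in $X=\log x$. Definition \ref{def} makes this precise, and uniqueness is meant in this sense. For instance, (c) holds with $\beta=2$ if the mass density $xg(t,x)$ tends to $x_0\delta(x-x_0)$ against bounded continuous functions.

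\begin{theo}\label{main}
For every $x_0>0$, equation (\ref{eq}) has a unique solution $g(t,x,x_0)$ with initial data $\delta(x-x_0)$. It is smooth on $(0,\infty)^2$, satisfies (\ref{eq}) pointwise and (c) for every $\beta\in(p_-,p_+)$, and
\begin{equation}\label{scaling}
g(t,x,x_0)=\frac1{x_0}\,g\Big(tx_0^\gamma,\frac x{x_0},1\Big).
\end{equation}
Write $g(t,x)=g(t,x,1)$, and let $\varepsilon>0$ be sufficiently small. The following estimates hold, with constants depending only on $\lambda$ and $\varepsilon$.

\medskip\noindent
(i) For $t\ge1$ and $\sigma=t^{1/\gamma}x$ we have $g(t,x)=t^{1/\gamma}\varphi_1(\sigma)+\varphi_2(t,\sigma)$, where
\begin{equation}\label{phi1}
\varphi_1(\sigma)=\begin{cases}
a_1\sigma^{-\frac32}+\OO\big(\sigma^{-\frac{4-\lambda}2}\big),&\sigma\le1,\\[2pt]
a_2\sigma^{-\frac{3+\lambda}2}+\OO\big(\sigma^{-1-\lambda}\big),&\sigma\ge1,
\end{cases}
\end{equation}
\begin{equation}\label{phi2}
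\varphi_2(t,\sigma)=\begin{cases}
b_1(t)\sigma^{-\frac32}+\OO\big(t^{\frac1\gamma-1}\sigma^{-\frac32+\varepsilon}\big),&\sigma\le1,\\[2pt]
b_2(t)\sigma^{-\frac{3+\lambda}2}+\OO\big(t^{\frac1\gamma-1}\sigma^{-\frac{3+\lambda}2-\varepsilon}\big),&\sigma\ge1.
\end{cases}
\end{equation}
The constants $a_1,a_2$ are given by (\ref{a12}). The functions $b_1,b_2$ are continuous and $\OO(t^{1/\gamma-1})$.

\medskip\noindent
(ii) For $0<t\le1$,
\begin{equation}\label{small}
g(t,x)=\begin{cases}
\big(a_3t+b_3(t)\big)x^{-\frac32}+\OO\big(tx^{-\frac32+\varepsilon}\big),&x\le\frac12,\\[2pt]
\big(a_4t+b_4(t)\big)x^{-\frac{3+\lambda}2}+\OO\big(tx^{-\frac{3+\lambda}2-\varepsilon}\big),&x\ge\frac32,
\end{cases}
\end{equation}
where $a_3=-1$, $a_4=0$, and $b_3,b_4$ are continuous and $\OO(t^{1+\varepsilon})$.

\medskip\noindent
(iii) Let $\Psi(\chi)=\chi^{-3/2}e^{-\pi/\chi}$ for $\chi>0$ and $\Psi(\chi)=0$ for $\chi\le0$. Then
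\begin{equation}\label{profile}
\lim_{t\to0}t^2g(t,1+t^2\chi)=\Psi(\chi)
\end{equation}
uniformly for $\chi$ in bounded sets, and
\begin{equation}\label{near}
|g(t,x)|\le C\,t\,|x-1|^{-3/2}\qquad\text{for }t>0,\ 0<|x-1|<\tfrac12.
\end{equation}
\end{theo}

\begin{rem}\rm
This is the main theorem of \cite{EV}, with two improvements. The unspecified gain $t^{-\delta_0}$ in (\ref{phi2}) becomes $t^{-1}$, and (\ref{near}) has no additional factor $(|x-1|/t^2)^\delta$. We have also corrected three points in the arXiv text of \cite{EV}.
\begin{itemize}
\item The function $\Psi$ is misprinted in the statement there; Section 7 of \cite{EV} has the above function up to a constant factor. The printed assertion has error $\OO(t^{-2})$, so it also follows from (\ref{profile}).
\item The errors in (\ref{phi1}) are printed there with a gain of $\varepsilon$ in the exponent, whereas the proof gives a loss of $\varepsilon$. The exponents in (\ref{phi1}) are in general optimal (Remark \ref{sharp}).
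\item Our values of $a_3,a_4$ differ from those in Section 7 of \cite{EV}. They agree with the direct computation $L[\delta(\cdot-1)](x)=(x-1)_+^{-3/2}-x^{-3/2}$ for $x\ne1$.
\end{itemize}
\end{rem}

Since $L^*[\phi(x_0\,\cdot)](x)=x_0^{-\gamma}(L^*\phi)(x_0x)$, formula (\ref{scaling}) is a bijection between the solutions with data $\delta(x-1)$ and those with data $\delta(x-x_0)$. From now on $x_0=1$.

\subsection{Mellin variables.}

Under (a), the transform $\widehat g(t,s)=\int_0^\infty x^{s-1}g(t,x)\,dx$ is holomorphic in $\mathcal S$ and bounded on closed substrips, locally uniformly in $t$. Condition (c) says that $\widehat g(t,\beta+i\,\cdot)\to1$ as a tempered distribution. Define
\[
m(s)=2\sqrt\pi\,\frac{\Gamma(3/2-s)}{\Gamma(1-s)}.
\]

\begin{prop}\label{mellin}
Assume (a). Then (b) holds if and only if $\widehat g(\cdot,s)$ is continuous for every $s\in\mathcal S$ and
\begin{equation}\label{meq}
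\partial_t\widehat g(t,s)=-m(s)\,\widehat g(t,s+\gamma),\qquad \tfrac32<\Re s<2.
\end{equation}
If $g$ is $C^1$, then (b) is also equivalent to (\ref{eq}).
\end{prop}

\begin{proof}
Suppose that $|\phi(x)|+x|\phi'(x)|\le x^p$ with $\frac12<p<1$. Then
\[
|\phi(x+y)-\phi(x)-\phi(y)|\le2\min(x,y)^p.
\]
Hence $L^*\phi$ converges absolutely and is $\OO(x^{p+\gamma})$, a function integrable against $g$. By cutting off and dominated convergence, (b) extends to $\phi=x^{s-1}$ for $\frac32<\Re s<2$. Cutting off also shows that, for every $s\in\mathcal S$, $\widehat g(\cdot,s)$ is a locally uniform limit of continuous functions. Conversely, the identity for these powers implies (b), because any $\phi\in C_c^\infty(0,\infty)$ is an integral of the powers $x^{3/4+i\tau}$ against a rapidly decreasing function of $\tau$.

To compute $L^*x^{s-1}$, put $\phi_q(x)=1-e^{-qx}$. These test functions, familiar from \cite{MP}, satisfy $\phi_q(x+y)-\phi_q(x)-\phi_q(y)=-\phi_q(x)\phi_q(y)$. Also $\int_0^\infty\phi_q(x)q^{-p-1}dq=-\Gamma(-p)x^p$ for $0<\Re p<1$. Thus $L^*\phi_q=-2\sqrt{\pi q}\,x^{\lambda/2}\phi_q$, and integration against $q^{-s}dq$ gives
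\[
L^*x^{s-1}=-m(s)\,x^{s-1+\gamma},\qquad\tfrac32<\Re s<2.
\]
This proves the first assertion.

Let now $g$ be $C^1$, so that $Lg$ is continuous. Put $f=x^{\lambda/2}g(t,\cdot)\in L^1$ and $k(y)=y^{-3/2}\mathbf 1_{y>\eta}$. For $x>2\eta$, restricting the second integral of (\ref{L}) to $y>\eta$ turns $Lg$ into $k*f-k\int f-f\int k$. The integral of this function against $\phi\in C_c^\infty(0,\infty)$ is $\iint f(x)k(y)\big(\phi(x+y)-\phi(x)-\phi(y)\big)dx\,dy$. Letting $\eta\to0$ we get $\int\phi\,Lg=\int g\,L^*\phi$, which proves the second assertion.
\end{proof}

\section{The auxiliary function.}\label{sec3}

The function $m$ has simple zeros at $1+n$ and simple poles at $\frac32+n$, $n=0,1,\dots$, and
\begin{equation}\label{mvalues}
m'(1)=-2\pi,\qquad\Res_{3/2}m=1,\qquad m'(2)=-4\pi.
\end{equation}
Let $\ell$ be the logarithm of $m$ on $\Omega=\CC\setminus[1,\infty)$ that is real on $(-\infty,1)$. Let $\mu(s)=2\sqrt{-\pi s}$, with the principal branch. By Stirling's formula, $m(s)=\mu(s)(1+\OO(|s|^{-1}))$ as $s\to\infty$ in $|\arg(-s)|\le3\pi/4$. Cauchy's estimates then give, as $s\to\infty$ in any half plane $\Re s\le A$,
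\begin{equation}\label{stirling}
\ell=\log\mu+\OO(|s|^{-1}),\qquad\ell^{(j)}=\OO(|s|^{-j})\ \ (j\ge1),\qquad m''=\OO(|s|^{-3/2}).
\end{equation}
We define, for $s\notin\RR$,
\begin{equation}\label{Vdef}
V(s)=\frac{\sin\frac\pi\gamma(s-1)}{\sin\frac\pi\gamma(s-\frac32)}\,\lim_{N\to\infty}W_N(s),\qquad
W_N(s)=m(-N\gamma)^{-s/\gamma}\prod_{k=1}^N\frac{m(-k\gamma)}{m(s-k\gamma)}.
\end{equation}

\begin{prop}\label{V}
The function $V$ extends meromorphically to $\CC$ and satisfies
\begin{equation}\label{Veq}
V(s)=m(s)V(s+\gamma).
\end{equation}
Its zeros and poles, listed with multiplicity for integers $k,n\ge0$, are
\begin{equation}\label{divisor}
\begin{array}{lll}
\text{zeros:}&1-k\gamma,&\frac52+\gamma+n+k\gamma,\\[3pt]
\text{poles:}&\frac32-k\gamma,&2+\gamma+n+k\gamma,
\end{array}
\end{equation}
where a zero and a pole at the same point cancel. In every vertical strip, for $|\Im s|\ge1$, the function $v=V'/V$ satisfies
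\begin{equation}\label{v}
v(s)=-\frac1\gamma\log\mu(s)+\OO(\br s^{-1}),\qquad v^{(j)}(s)=\OO(\br s^{-j})\quad(j=1,2).
\end{equation}
\end{prop}

\begin{proof}
Let $\rho(u)=\ell(u+\gamma)-\ell(u)-\gamma\ell'(u)$. By (\ref{stirling}) and Taylor's formula, $\rho^{(j)}(u)=\OO(|u|^{-2-j})$ as $u\to\infty$ in $\Re u\le A$. A telescoping sum gives
\[
\gamma\,\frac{W_N'(s)}{W_N(s)}=-\ell(s)+\sum_{k=1}^N\rho(s-k\gamma)+\big[\ell(s-N\gamma)-\ell(-N\gamma)\big].
\]
The series converges and the bracket tends to zero, locally uniformly in $\Omega$. Since $W_N(0)=1$, the functions $W_N$ converge in $\Omega$ to a holomorphic function $W$ without zeros, and
\[
\gamma\,\frac{W'(s)}{W(s)}=-\ell(s)+\sum_{k\ge1}\rho(s-k\gamma).
\]
In a vertical strip, for $|\Im s|\ge1$, the $j$-th derivative of the series is bounded by $C\sum_k|s-k\gamma|^{-2-j}\le C\br s^{-1-j}$. The logarithmic derivative of the quotient of sines is a difference of two cotangents, which is exponentially small there together with its derivatives. This proves (\ref{v}).

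Next, $W_N(s)/W_N(s+\gamma)=m(s)\,m(-N\gamma)/m(s-N\gamma)\to m(s)$. Therefore $W(s)=W(s-N\gamma)/\prod_{k=1}^Nm(s-k\gamma)$ for every $N$. This extends $W$ to $\CC$, with poles at $1+n+k\gamma$ and zeros at $\frac32+n+k\gamma$, for $n\ge0$, $k\ge1$. The quotient of sines has period $\gamma$, zeros on $1+\gamma\mathbb Z$ and poles on $\frac32+\gamma\mathbb Z$. Both (\ref{Veq}) and (\ref{divisor}) follow.
\end{proof}

Let $Z\subset\RR$ be the locally finite set of points listed in (\ref{divisor}). Since $\gamma<\frac12$, the list shows the following.
\begin{itemize}
\item $V$ has no zeros or poles in $\mathcal S$. The two nearest poles on each side, $p_\pm$ and $p_\pm\pm\gamma$, are simple.
\item In the half plane $\Re w<\frac52+\gamma$, the function $1/V(w)$ is holomorphic except for at most simple poles at $1-k\gamma$, $k\ge0$.
\end{itemize}
Moreover $\partial_\tau\log|V(b+i\tau)|=-\Im v(b+i\tau)$. By (\ref{v}), its modulus tends to $\pi/(4\gamma)<1/\gamma$ as $|\tau|\to\infty$, locally uniformly in $b$. Thus, for each real $b\notin Z$,
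\begin{equation}\label{vertical}
\left|\frac{V(b+i\tau)}{V(b+i\eta)}\right|\le Ce^{|\tau-\eta|/\gamma},\qquad\tau,\eta\in\RR.
\end{equation}
For the same reason, and by Stirling's formula, we have in vertical strips, away from the poles of the function in question,
\begin{equation}\label{exp}
|V(s)|^{\pm1}\le Ce^{|\Im s|/\gamma},\qquad|\Gamma(z)|\le Ce^{-\frac32|\Im z|}.
\end{equation}

\section{Solving (\ref{meq}).}\label{sec4}

\subsection{The basic estimate.}

For real $b\notin Z$ and complex $s\notin Z$ we use the notation
\[
z=\frac{s-w}\gamma,\qquad c=\frac{\Re s-b}\gamma,\qquad R(s,z)=\frac{V(s)}{V(s-\gamma z)}.
\]
When $c\ne0,-1,-2,\dots$ we define
\begin{equation}\label{I}
I_b(t,s)=\frac1{2\pi i\gamma}\int_{(b)}\frac{V(s)}{V(w)}\,\Gamma(z)t^{-z}dw=\frac1{2\pi i}\int_{(c)}R(s,z)\,\Gamma(z)t^{-z}dz.
\end{equation}
By (\ref{exp}) the integrand decays exponentially in vertical strips, so the line of integration may be moved by the residue theorem.

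\begin{lem}\label{key}
Fix $b\in\RR\setminus Z$. For all $t>0$ and $j=0,1,2$,
\[
|\partial_s^jI_b(t,s)|\le C\br s^{-j}\big(t\br s^{1/2}\big)^{-c}.
\]
The constant is uniform when $s$ stays at a positive distance from $Z$ and $c$ stays in a compact subset of $\RR\setminus\{0,-1,-2,\dots\}$.
\end{lem}

\begin{proof}
We go from $s$ to $w=s-\gamma z$ through the point $s'=b+i\Im s$. If $|\Im s|\ge1$, then $\Re v=-\frac1{2\gamma}\log\br s+\OO(1)$ on the horizontal segment $[s',s]$. Integrating (\ref{v}) along it we obtain
\[
|V(s)/V(s')|\le C\br s^{-c/2},\qquad|v^{(j-1)}(s)-v^{(j-1)}(s')|\le C\br s^{-j}\quad(j=1,2).
\]
For $|\Im s|\le1$ these bounds hold by compactness. Every point $u$ of the vertical segment $[s',w]$ satisfies $\br s\le\br u\br z$. Hence (\ref{vertical}) and (\ref{v}) give
\[
|V(s')/V(w)|\le Ce^{|\Im z|},\qquad|v^{(j-1)}(s')-v^{(j-1)}(w)|\le C\br s^{-j}\br z^{j+1}\quad(j=1,2).
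\]
Now $\partial_sR=R\,(v(s)-v(w))$ and $\partial_s^2R=R\,[(v(s)-v(w))^2+v'(s)-v'(w)]$. Therefore
\begin{equation}\label{R}
|\partial_s^jR(s,z)|\le C\br s^{-j-c/2}\br z^4e^{|\Im z|},\qquad j=0,1,2.
\end{equation}
By Cauchy's theorem the line in the last integral of (\ref{I}) may be kept fixed when $s$ varies slightly, so the derivatives fall only on $R$. It remains to integrate (\ref{R}) against $|\Gamma(z)t^{-z}|\le Ct^{-c}e^{-\frac32|\Im z|}$.
\end{proof}

\subsection{Existence.}

For $\Re s>1$ we define
\begin{equation}\label{G}
G(t,s)=I_b(t,s),\qquad 1<b<\min(\Re s,\tfrac52).
\end{equation}
This does not depend on $b$. The quotient $G/V$ is holomorphic in $\Re s>1$ and smooth in $t>0$. From $z\Gamma(z)=\Gamma(z+1)$ and (\ref{Veq}),
\begin{equation}\label{Geq}
\partial_tG(t,s)=-\frac1{2\pi i\gamma}\int_{(b)}\frac{V(s)}{V(w)}\,\Gamma(z+1)t^{-z-1}dw=-m(s)G(t,s+\gamma).
\end{equation}

Moving the line $\Re w=b$ to the left, we cross the poles of $1/V$. With $\kappa_k=\gamma^{-1}\Res_{1-k\gamma}(1/V)$ we find, for $b<1$,
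\begin{equation}\label{left}
G(t,s)=\sum_{0\le k<(1-b)/\gamma}\kappa_k\,V(s)\,\Gamma\Big(\frac{s-1}\gamma+k\Big)t^{-\frac{s-1}\gamma-k}+I_b(t,s).
\end{equation}
Moving it to the right, we cross the poles $z=0,-1$ of $\Gamma$, where $R(s,0)=1$ and $R(s,-1)=m(s)$. Thus, for $b<\frac52+\gamma$,
\begin{equation}\label{right}
G(t,s)=\begin{cases}1+I_b(t,s),&-1<c<0,\\ 1-t\,m(s)+I_b(t,s),&-2<c<-1.\end{cases}
\end{equation}

The terms of the sum in (\ref{left}) decay exponentially as $|\Im s|\to\infty$, by (\ref{exp}). Since $-b$ is arbitrarily large, Lemma \ref{key} shows that $G$ decays faster than any power of $\br s$, locally uniformly in $t>0$ and $\Re s>1$. By (\ref{Geq}), so do its time derivatives. Hence the functions
\begin{equation}\label{g}
g_a(t,x)=\frac1{2\pi i}\int_{(a)}x^{-s}G(t,s)\,ds\quad(a>1,\ a\notin Z),\qquad g=g_2,
\end{equation}
are smooth, and $g_a=\OO(x^{-a})$ locally uniformly in $t$.

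From now on $\varepsilon$ is so small that $3\varepsilon<\min(\gamma,\frac12-\gamma)$ and that $Z$ has no point at a distance in $(0,2\varepsilon]$ from any of the numbers $p_\pm$, $p_\pm+\gamma$, $p_--\gamma$, $2-2\gamma$. Moving the line in (\ref{g}) across $p_\pm$ gives
\begin{equation}\label{split}
g(t,x)=A_\pm(t)\,x^{-p_\pm}+g_{p_\pm\pm\varepsilon}(t,x),\qquad A_\pm(t)=\mp\Res_{p_\pm}G(t,\cdot),
\end{equation}
with $A_\pm$ continuous. So $g$ satisfies (a), and $\widehat g=G$ in $\mathcal S$ by Fourier inversion. By (\ref{Geq}) and Proposition \ref{mellin}, $g$ satisfies (b) and (\ref{eq}). Finally, on every vertical line in $\mathcal S$, (\ref{right}) and Lemma \ref{key} give $|G-1|\le C(t\br s^{1/2})^{|c|}$ for some $c\in(-1,0)$. This proves (c) for every $\beta$.

\subsection{Uniqueness.}

Let $h$ be any solution with initial data $\delta(x-1)$, and let $\beta$ be as in (c). Fix $t>0$ and $s$ with $\max(\beta,2)<\Re s<p_+$. For $w\in\mathcal S$ put
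\[
u(r,w)=\frac{\widehat h(r,w)}{V(w)}\quad(r>0),\qquad H(r,w)=\Gamma(z)(t-r)^{-z}\quad(0\le r<t),
\]
where $z=(s-w)/\gamma$ as before. By (\ref{meq}) and (\ref{Veq}), for $\frac32<\Re w<2$,
\[
\partial_ru(r,w)=-u(r,w+\gamma),\qquad\partial_rH(r,w)=H(r,w-\gamma).
\]
Consider
\[
J(r)=\frac1{2\pi i\gamma}\int_{(b)}H(r,w)\,u(r,w)\,dw,\qquad0<r<t.
\]
The integrand decays exponentially by (\ref{exp}), and $J$ is independent of $b\in(\frac32,\Re s)$. Taking $b<2$, Cauchy's theorem yields
\[
J'(r)=\frac1{2\pi i\gamma}\Big(\int_{(b)}-\int_{(b+\gamma)}\Big)H(r,w-\gamma)\,u(r,w)\,dw=0.
\]

To let $r\to t$, move the line to $\Re w=b'\in(\Re s,p_+)$. Only the pole $w=s$ is crossed, so
\[
J(r)=u(r,s)+\OO\big((t-r)^{(b'-\Re s)/\gamma}\big)\longrightarrow\widehat h(t,s)/V(s).
\]
To let $r\to0$, take $b=\beta$. On this line $H(r,\cdot)/V\to H(0,\cdot)/V$ in the Schwartz class, by (\ref{exp}) and Cauchy's estimates, while $\widehat h(r,\cdot)\to1$ as a tempered distribution. By the uniform boundedness principle the pairing converges, that is, $J(r)\to G(t,s)/V(s)$.

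Hence $\widehat h(t,\cdot)=G(t,\cdot)$ on a vertical line in $\mathcal S$, and $h(t,\cdot)=g(t,\cdot)$ almost everywhere.

\section{Estimates on the function $g(t,x)$.}\label{sec5}

\subsection{The region where $x=1+\OO(t^2)$.}

We prove (\ref{profile}). Let $s=2+i\eta/t^2$ with $\eta\ne0$, so that $t^2\br s\ge|\eta|$. Since $2\gamma<1$, both values $c=2\pm\varepsilon$ are allowed in (\ref{G}). Lemma \ref{key} gives the integrable majorant
\begin{equation}\label{major}
|G(t,2+i\eta/t^2)|\le C\min\big(|\eta|^{-1+\varepsilon/2},|\eta|^{-1-\varepsilon/2}\big).
\end{equation}
For fixed $z$ and $\eta$, we integrate (\ref{v}) from $s-\gamma z$ to $s$ and obtain, as $t\to0$,
\[
t^{-z}R(s,z)=\big(t\mu(s)\big)^{-z}(1+o(1))\longrightarrow\mu(i\eta)^{-z}.
\]
By (\ref{R}), the left hand side is at most $C|\eta|^{-c/2}\br z^4e^{|\Im z|}$ in modulus. Dominated convergence and the first integral in (\ref{classical}) show that
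\[
G(t,2+i\eta/t^2)\longrightarrow e^{-\mu(i\eta)}.
\]
By (\ref{major}) this convergence holds in $L^1(d\eta)$. The second integral in (\ref{classical}) says that the limit is $\int e^{i\eta\chi}\Psi(\chi)\,d\chi$. Therefore, uniformly in $x>0$,
\[
t^2x^2g(t,x)=\frac1{2\pi}\int_\RR e^{-i\eta t^{-2}\log x}\,G(t,2+i\eta/t^2)\,d\eta=\Psi\big(t^{-2}\log x\big)+o(1).
\]
Since $\Psi$ is continuous, (\ref{profile}) follows on taking $x=1+t^2\chi$.

\subsection{Behaviour for $0<t\le1$, $x\ne1$.}

\begin{lem}\label{tail}
For $a\in(1,\frac52)\setminus Z$, $t>0$ and $x\ne1$,
\[
|g_a(t,x)|\le C_a\,t\,x^{-a}\,|\log x|^{-3/2}.
\]
\end{lem}

\begin{proof}
On the line $\Re s=a$ we have
\[
|\partial_s^2G(t,s)|\le C\,t\,\br s^{-3/2}.
\]
If $t\br s^{1/2}\ge1$, this follows from (\ref{G}) and Lemma \ref{key}, because $c>0$. If $t\br s^{1/2}\le1$, it follows from the second line of (\ref{right}) with $b$ slightly larger than $a+\gamma$, the bound on $m''$ in (\ref{stirling}), and Lemma \ref{key}, because now $c<-1$.

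We integrate twice by parts in (\ref{g}). Since $G$ and $\partial_sG$ vanish at infinity, there are no boundary terms, and also $\int_{(a)}\partial_s^2G\,ds=0$. With $X=\log x$ we get
\begin{align*}
X^2x^a|g_a(t,x)|&=\frac1{2\pi}\Big|\int_\RR\big(e^{-i\tau X}-1\big)\,\partial_s^2G(t,a+i\tau)\,d\tau\Big|\\
&\le Ct\int_\RR\min(1,|\tau X|)\,|\tau|^{-3/2}d\tau=8Ct\,|X|^{1/2}.
\end{align*}
\end{proof}

Taking $a=2$ gives (\ref{near}). Taking $a=p_\pm\pm\varepsilon$ in (\ref{split}) gives the error terms in (\ref{small}).

To compute $A_\pm$, we use the second line of (\ref{right}) with $b=p_\pm+\gamma+2\varepsilon$ on the circle $|s-p_\pm|=\varepsilon$. There $1+\varepsilon<-c<2$, so $I_b=\OO(t^{1+\varepsilon})$ for $t\le1$ by Lemma \ref{key}. Integrating over the circle,
\[
A_\pm(t)=\pm\,t\Res_{p_\pm}m+\OO(t^{1+\varepsilon}).
\]
The function $m$ has residue $1$ at $p_-$ and is regular at $p_+$. This proves (ii), with $b_3(t)=A_-(t)+t$ and $b_4(t)=A_+(t)$.

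\subsection{Behaviour for $t\ge1$.}

We isolate the term $k=0$ of (\ref{left}) by writing
\[
t^{\frac{s-1}\gamma}G(t,s)=F(s)+E(t,s),\qquad F(s)=\kappa_0V(s)\,\Gamma\Big(\frac{s-1}\gamma\Big).
\]
Since $x^{-s}t^{-(s-1)/\gamma}=t^{1/\gamma}\sigma^{-s}$, we have $g=t^{1/\gamma}\varphi_1+\varphi_2$ with
\[
\varphi_1(\sigma)=\frac1{2\pi i}\int_{(2)}\sigma^{-s}F(s)\,ds,\qquad
\varphi_2(t,\sigma)=\frac{t^{1/\gamma}}{2\pi i}\int_{(2)}\sigma^{-s}E(t,s)\,ds.
\]

The function $F$ decays exponentially in vertical strips. In $\varphi_1$ we move the line to $\Re s=p_\pm\pm(\gamma+\varepsilon)$ and cross only the simple poles $p_\pm$ and $p_\pm\pm\gamma$ of $V$. Since $p_--\gamma=(4-\lambda)/2$ and $p_++\gamma=1+\lambda$, this gives (\ref{phi1}) with $a_1=\Res_{p_-}F$ and $a_2=-\Res_{p_+}F$. By (\ref{Veq}) and (\ref{mvalues}),
\begin{equation}\label{a12}
a_1=\kappa_0\,\Gamma\Big(\frac1{2\gamma}\Big)V\Big(\frac32+\gamma\Big),\quad
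a_2=\frac{\kappa_0}{4\pi}\,\Gamma\Big(1+\frac1\gamma\Big)V(2),\quad
\kappa_0=-\frac1{2\pi\gamma\,V(1+\gamma)},
\end{equation}
where $\kappa_0=0$ if $1+\gamma$ is a pole of $V$.

To estimate $E$, take $b<1-4\gamma$ in (\ref{left}), so that $c>4$. After multiplication by $t^{(s-1)/\gamma}$, each term with $k\ge1$ is $t^{-k}$ times an exponentially decaying function of $s$. The remainder is $\OO(t^{(b-1)/\gamma}\br s^{-c/2})$ by Lemma \ref{key}. Hence
\[
|E(t,s)|\le C\,t^{-1}\br s^{-2}\qquad\text{for }t\ge1,\quad p_--\varepsilon\le\Re s\le p_++\varepsilon,
\]
when $s$ stays at a positive distance from $Z$. Moving the line in $\varphi_2$ to $\Re s=p_\pm\pm\varepsilon$ gives (\ref{phi2}), with the continuous functions
\[
b_1(t)=t^{1/\gamma}\Res_{p_-}E(t,\cdot),\qquad b_2(t)=-t^{1/\gamma}\Res_{p_+}E(t,\cdot).
\]
The same bound on the circles $|s-p_\pm|=\varepsilon$ shows that they are $\OO(t^{1/\gamma-1})$. This proves (i) and completes the proof of Theorem \ref{main}.\hfill$\square$

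\begin{rem}\label{sharp}\rm
By (\ref{divisor}), $1+\gamma$ is a pole of $V$ exactly when $1/(\lambda-1)$ is an integer. For these values of $\lambda$ we have $\varphi_1\equiv0$. For all other values $F$ has nonzero residues at $p_\pm\pm\gamma$, so the errors in (\ref{phi1}) are of exactly the stated order.
\end{rem}

\end{document}
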